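\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SxS}{S^2\!\times\!S^2}

\title{\bf Doubles and stable\\ Bauer--Furuta invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A short proof is given of Szymik's theorem that the $\SxS$-stable Bauer--Furuta invariant of a spin 4-manifold is determined by its $K3$-stable invariant. The reason is that $K3$ is a connected summand of a sum of copies of $\SxS$. No invariant and no homotopy group has to be computed, and $K3$ can be replaced by any simply-connected spin 4-manifold.
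\end{abstract}

\section*{Introduction}

The Bauer--Furuta invariants~\cite{BauerFuruta} turn connected sums into smash products~\cite{Bauer}. By inverting the invariant of a 4-manifold~$Y$, one therefore obtains invariants of 4-manifolds up to connected sum with copies of~$Y$. These $Y$-stable invariants were introduced by Szymik~\cite{Szymik}. His paper culminates in a comparison of two choices of~$Y$: in the $\mathrm{Pin}(2)$-equivariant theory, the invariants for $Y=K3$ determine those for $Y=\SxS$, see~\cite[Theorem~8.5]{Szymik}. That theorem is the subject of this note.

The original proof is a computation. It uses the splitting theorem of tom Dieck and Segal, index calculations, and the behaviour of the monopole map on fixed points. The invariant of $\SxS$ is identified with an Euler class, that of $K3$ with an equivariant Hopf map, and the second is shown to divide a power of the first.

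None of these steps is needed, because the divisibility already holds for the manifolds: every simply-connected spin 4-manifold is a connected summand of a sum of copies of $\SxS$. To transfer this to the invariants, one needs only their diffeomorphism invariance and the connected sum formula. These are the two properties which are required to define the stable invariants in the first place.

The geometric fact is classical. It follows from Wall's stable classification~\cite{Wall}, but it is much easier than that, and a direct proof is included. The proof applies Wall's device of looking at the middle level of a 5-manifold from both sides to the usual handle description of a double, see~\cite[Sections~5.1 and~5.2]{GompfStipsicz}. In a similar spirit, Reutter~\cite{Reutter} combines the stable classification with multiplicativity to evaluate indecomposable semisimple field theories, whose values on both $\SxS$ and $K3$ turn out to be invertible. The contribution of this note is the observation that Szymik's theorem follows in this way.

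Section~\ref{sec:summands} contains the geometry, and Section~\ref{sec:localisation} a formal remark on localisation. They are combined in Theorem~\ref{thm:main}, of which Szymik's result is the special case stated as Corollary~\ref{cor:K3}.

\section{Connected summands}\label{sec:summands}

All 4-manifolds will be smooth, closed and oriented. We write $\overline Y$ for $Y$ with the opposite orientation, and $nY$ for the connected sum of $n$ copies of~$Y$. We start with a standard fact about surgery.

\begin{proposition}\label{prop:surgery}
If a spin 4-manifold $L$ is obtained from a simply-connected 4-manifold $X$ by surgery on $r$ disjoint circles, then $L\cong X\#r(\SxS)$.
\end{proposition}

\begin{proof}
By general position, homotopic embeddings of a closed 1-manifold in a 4-manifold are isotopic. We may therefore assume that the circles are round and lie in disjoint balls. Surgery on a round circle in $S^4=(S^1\times\DD^3)\cup(\DD^2\times S^2)$ glues two copies of $\DD^2\times S^2$ fibrewise. Thus $L$ is the connected sum of $X$ and $r$ bundles over~$S^2$ with fibre~$S^2$. The non-trivial such bundle, $\CC P^2\#\overline{\CC P}^2$, has odd intersection form, and cannot occur since $L$ is spin.
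\end{proof}

\begin{proposition}\label{prop:summand}
For every simply-connected spin 4-manifold $Y$ there are $r,n\geqslant0$ and a diffeomorphism
\[
  Y\#\overline Y\#r(\SxS)\cong n(\SxS).
\]
\end{proposition}

\begin{proof}
Choose a handle decomposition of $Y$ with one 0-handle, one 4-handle, and $h_i$ handles of index $i=1,2,3$. Remove the 4-handle and take the product with an interval. The result is a spin 5-manifold with boundary $Y\#\overline Y$, which has one 0-handle and $h_i$ handles of index $i=1,2,3$.

Its 0-handle and 1-handles form a boundary connected sum of $h_1$ copies of $S^1\times\DD^4$. Replace this by the boundary connected sum of $h_1$ copies of $\DD^2\times S^3$, which has the same boundary. We can arrange that the new 5-manifold $W$ is spin: one of the two spin structures on $S^1\times S^3$ extends over $\DD^2\times S^3$, and reparametrising $S^1\times\DD^4$ by the generator of $\pi_1SO(4)$ exchanges the two.

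As $\DD^2\times S^3$ is a ball with a 3-handle attached, $W$ consists of one 0-handle, $n=h_2$ handles of index~2, and $r=h_1+h_3$ handles of index~3. Attach them in order of increasing index, and let $L$ be the level between the 2-handles and the 3-handles. It is spin, because $W$ is. Seen from below, $L$ arises from $S^4$ by surgery on $n$ circles. Seen from above, the 3-handles are 2-handles, so that $L$ arises from $\partial W=Y\#\overline Y$ by surgery on $r$ circles. Now apply Proposition~\ref{prop:surgery} to both descriptions.
\end{proof}

Since $n(\SxS)$ has an orientation-reversing diffeomorphism, the diffeomorphism in the proposition may be taken to preserve orientations. It then preserves the spin structures too, as these are unique on simply-connected manifolds. After adding $\SxS$ to both sides, we may also assume $n\geqslant1$.

\section{Comparing localisations}\label{sec:localisation}

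Let $\PP=\mathrm{Pin}(2)$, and let $[M,N]^\PP$ denote the group of morphisms in the $\PP$-equivariant stable homotopy category, indexed on the same universe as in~\cite[Section~7]{Szymik}. As there, the localisation with respect to a stable map $f\colon A\to S^0$ is defined by
\[
  [M,N]^\PP_f=\operatorname*{colim}_k\,[M\wedge A^{\wedge k},N]^\PP,
\]
with transition maps $u\mapsto u\wedge f$. The term $k=0$ gives a canonical map $[M,N]^\PP\to[M,N]^\PP_f$. The following says that inverting a map also inverts the divisors of its powers.

\begin{proposition}\label{prop:divisor}
Let $f\colon A\to S^0$, $s\colon B\to S^0$ and $g\colon B^{\wedge n}\to A$ be stable maps with $f\circ g=s^{\wedge n}$. Then there is a homomorphism
\[
  [M,N]^\PP_f\longrightarrow[M,N]^\PP_s,
\]
natural in $M$ and $N$, which commutes with the canonical maps from $[M,N]^\PP$.
\end{proposition}

\begin{proof}
Send $u\colon M\wedge A^{\wedge k}\to N$ to $u\circ(\id_M\wedge g^{\wedge k})\colon M\wedge B^{\wedge nk}\to N$. This is additive and natural, and it is the identity for $k=0$. It passes to the colimits, because
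\[
  (u\wedge f)\circ(\id_M\wedge g^{\wedge(k+1)})
  =\bigl(u\circ(\id_M\wedge g^{\wedge k})\bigr)\wedge s^{\wedge n}.\qedhere
\]
\end{proof}

\section{Stable Bauer--Furuta invariants}\label{sec:invariants}

In the remaining two sections, 4-manifolds are simply-connected, as in~\cite{Szymik}. The Bauer--Furuta invariant of a (real) spin 4-manifold $X$ is a $\PP$-equivariant stable homotopy class
\[
  m(X)\colon S^{\lambda(X)}\longrightarrow S^0,
\]
where $\lambda(X)$ is a virtual representation of~$\PP$. It has the following properties.
\begin{itemize}
\item[(a)] An orientation-preserving diffeomorphism $X\cong X'$ gives an equivalence $S^{\lambda(X)}\simeq S^{\lambda(X')}$ under which $m(X)$ corresponds to $m(X')$.
\item[(b)] There is an equivalence $S^{\lambda(X\#Y)}\simeq S^{\lambda(X)}\wedge S^{\lambda(Y)}$ under which $m(X\#Y)$ corresponds to $m(X)\wedge m(Y)$.
\end{itemize}
For (a), see~\cite{BauerFuruta}. Property~(b) is Bauer's theorem~\cite[Theorem~1.1]{Bauer}, in the $\PP$-equivariant form used in~\cite[Section~7]{Szymik}; see also~\cite[Section~2]{Lin}.

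By (b), the classes $m(X\#kY)=m(X)\wedge m(Y)^{\wedge k}$ for $k\geqslant0$ all represent the same element
\[
  m(X\#\infty Y)\in[S^{\lambda(X)},S^0]^\PP_{m(Y)}.
\]
This is the definition of the \emph{$Y$-stable Bauer--Furuta invariant} of~$X$. Taking $k=0$, we see that it is the image of $m(X)$ under the canonical map.

\begin{theorem}\label{thm:main}
For every simply-connected spin 4-manifold $Y$ there is a homomorphism
\[
  [M,N]^\PP_{m(Y)}\longrightarrow[M,N]^\PP_{m(\SxS)},
\]
natural in the $\PP$-spectra $M$ and $N$, which sends $m(X\#\infty Y)$ to $m(X\#\infty(\SxS))$ for every spin 4-manifold~$X$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:summand} provides a simply-connected spin 4-manifold $Z=\overline Y\#r(\SxS)$ with $Y\#Z\cong n(\SxS)$ for some $n\geqslant1$. By (a) and~(b), there is an equivalence
\[
  \theta\colon\bigl(S^{\lambda(\SxS)}\bigr)^{\wedge n}\longrightarrow S^{\lambda(Y)}\wedge S^{\lambda(Z)}
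\]
with $\bigl(m(Y)\wedge m(Z)\bigr)\circ\theta=m(\SxS)^{\wedge n}$. Hence Proposition~\ref{prop:divisor} applies to
\[
  f=m(Y),\qquad s=m(\SxS),\qquad g=\bigl(\id\wedge m(Z)\bigr)\circ\theta.
\]
The resulting homomorphism commutes with the canonical maps, and the two stable invariants of $X$ are the images of $m(X)$ under these.
\end{proof}

The proof applies unchanged to any invariant with values in a symmetric monoidal category which satisfies (a) and~(b), with maps of sets in place of homomorphisms.

\section{Example: $Y=K3$}

A $K3$ surface is simply-connected and spin. Theorem~\ref{thm:main} therefore contains~\cite[Theorem~8.5]{Szymik}, including the existence of a comparison map for all $\PP$-spectra $M$ and~$N$.

\begin{corollary}[Szymik]\label{cor:K3}
For every spin 4-manifold $X$, the $\PP$-equivariant invariant $m(X\#\infty(\SxS))$ is determined by $m(X\#\infty K3)$: it is the image of the latter under a natural homomorphism
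\[
  [S^{\lambda(X)},S^0]^\PP_{m(K3)}\longrightarrow[S^{\lambda(X)},S^0]^\PP_{m(\SxS)}.
\]
\end{corollary}

Although any handle decomposition of $K3$ will do for the proof, a good one makes the homomorphism explicit. There is one with $h_1=h_3=0$ and $h_2=22$, see~\cite{HKK}. For it, Proposition~\ref{prop:summand} gives the well-known diffeomorphism
\[
  K3\#\overline{K3}\cong22(\SxS),
\]
compare~\cite{Gompf}. Written in fractions, the homomorphism is then
\[
  \frac{u}{m(K3)^k}\longmapsto\frac{u\cdot m(\overline{K3})^k}{m(\SxS)^{22k}}.
\]

At the end of~\cite{Szymik}, a geometric explanation of the corollary is considered which would split $\SxS$ off a sum of $K3$ surfaces, and it is noted that this would contradict the $11/8$-conjecture. Through Proposition~\ref{prop:divisor}, such a splitting would yield a homomorphism in the opposite direction. The splitting that explains the corollary is the one with the two manifolds exchanged.

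\end{document}
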